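\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Sets without integer distances]{On the size of sets without integer distances in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Rea}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\begin{abstract} How large can a measurable subset of a disc of radius $R$ be, if no two of its points are at integer distance? This is a problem of Erd\H{o}s and S\'ark\"ozy. I show that the answer is $R^{1/2}$, up to absolute constants, although all $1/2$-Ahlfors-David regular examples fall short by at least a factor of $\log R$. In $\R^{3}$, the answer is shown to lie between $R/(\log R)^{2}$ and $R$. The upper bound also gives the sharp exponent $1$ for finite sets in $\R^{3}$ avoiding near-integer distances, improving the exponent $3/2$ of R. Goenka and K. Moore.
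\end{abstract}

\maketitle

\section{Introduction}

Call a set $A \subset \R^{d}$ \emph{admissible}, if $|p - q| \notin \{1,2,3,\ldots\}$ for all $p,q \in A$, and write
\begin{displaymath} M_{d}(R) := \sup\{|A| : A \subset B(0,R) \text{ is measurable and admissible}\}. \end{displaymath}
Here $|A|$ is the Lebesgue measure of $A$, and $B(0,R)$ is a closed ball. Estimating $M_{2}(R)$ is a problem of P. Erd\H{o}s and A. S\'ark\"ozy, also attributed to R. Graham; it is number 953 in T. Bloom's collection \cite{B}. The question in higher dimensions was raised by R. Goenka and K. Moore in the last section of \cite{GM}.

The problem has a discrete companion. For $0 < \delta < 1/2$, say that a finite set is \emph{$\delta$-admissible}, if the distance between any two distinct points of the set is at least $\delta$ away from $\Z$. Let $N_{d}(R,\delta)$ be the largest cardinality of such a set in $B(0,R) \subset \R^{d}$. The open balls of radius $\delta/2$ centred on a $\delta$-admissible set are disjoint, and their union is admissible, so
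\begin{equation}\label{transfer} \delta^{d}N_{d}(R,\delta) \lesssim M_{d}(R + 1), \qquad d \in \{2,3\}. \end{equation}
Throughout, the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ are absolute. In particular, they do not depend on $\delta$.

In the plane, S\'ark\"ozy \cite{S} proved in 1976 that $N_{2}(R,\delta) > R^{1/2 - \delta^{1/7}}$ for small $\delta$ and large $R$, and this gives $M_{2}(R) \geq R^{1/2 - o(1)}$. S. Konyagin \cite{K} proved that $N_{2}(R,\delta) \leq C_{\delta}R^{1/2}$. I also recall two announcements from 2026, made in connection with \cite{B}: P. Chojecki obtained $M_{2}(R) \lesssim R^{1/2}$ with a positive definite sum of Bessel functions, and N. Sothanaphan refined S\'ark\"ozy's example to give
\begin{displaymath} M_{2}(R) \gtrsim R^{1/2}\left(\frac{\log \log R}{\log R}\right)^{3}. \end{displaymath}
These two are quoted from memory, and nothing below depends on them. In three dimensions, Goenka and Moore \cite{GM} proved that
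\begin{equation}\label{gm} \delta^{6/5}R^{1 - 6\delta^{1/5}} \leq N_{3}(R,\delta) \leq C_{\delta}R^{3/2} \end{equation}
for small $\delta$ and large $R$.

There is a reason why self-similar examples cannot reach $R^{1/2}$ in the plane:
\begin{proposition}\label{energy} If $A \subset B(0,R) \subset \R^{2}$ is measurable and admissible, then
\begin{equation}\label{energyBound} \int_{A}\int_{A} \frac{dx \, dy}{(1 + |x - y|)^{1/2}} \leq 9|A|. \end{equation}
In particular, suppose that $R \geq 2$, $c > 0$, and
\begin{equation}\label{regular} |A \cap B(x,r)| \geq c\left(\frac{r}{R}\right)^{1/2}|A|, \qquad x \in A, \: 1 \leq r \leq R. \end{equation}
Then $|A| \lesssim c^{-1}R^{1/2}/\log R$. \end{proposition}
Condition \eqref{regular} is the lower half of $1/2$-Ahlfors-David regularity between the scales $1$ and $R$. It forces each of the $\sim \log R$ dyadic scales to contribute to \eqref{energyBound}. The main result says that the logarithmic loss disappears for general planar sets. It also determines the exponent in $\R^{3}$.
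\begin{thm}\label{main} For all $R \geq 2$,
\begin{displaymath} M_{2}(R) \sim R^{1/2} \qquad \text{and} \qquad \frac{R}{(\log R)^{2}} \lesssim M_{3}(R) \leq 8R. \end{displaymath}
\end{thm}
The corresponding statement for finite sets is the following.
\begin{thm}\label{discrete} For all $R \geq 1$ and $0 < \delta \leq 10^{-6}$,
\begin{align} \delta^{-2}R^{1/2 - 44\sqrt{\delta}} & \lesssim N_{2}(R,\delta) \lesssim \delta^{-2}R^{1/2}, \label{two}\\
\delta^{-2}R^{1 - 600\sqrt{\delta}} & \lesssim N_{3}(R,\delta) \lesssim \delta^{-3}R. \label{three} \end{align}
The upper bounds hold for all $0 < \delta < 1/2$. \end{thm}
So, \eqref{two} gives the order of $N_{2}(R,\delta)$ in both variables when $\delta \lesssim (\log R)^{-2}$, and \eqref{three} improves both sides of \eqref{gm}. Erd\H{o}s and S\'ark\"ozy asked whether $N_{d}(R,\delta)/R$ can tend to infinity for some $d$ and $\delta$, see \cite[Question 1.1]{GM}. By \eqref{three}, this does not happen for $d = 3$. I do not settle that question for $d \geq 4$. The correct power of $\log R$ in $M_{3}(R)$, and the exact orders of $N_{2}(R,\delta)$ and $N_{3}(R,\delta)$ for fixed $\delta$, are also left open.

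The new results are the lower bounds, above all $M_{2}(R) \gtrsim R^{1/2}$, and the upper bounds in $\R^{3}$. I claim no priority for the planar upper bounds, but a short proof is included in Section \ref{upper}. There, both dimensions are treated by evaluating a solution of the wave equation at integer times. In the plane, this is a variant of Konyagin's positivity argument. For another use of the wave equation in a distance problem, see K. Rogers \cite{R}. The constructions are in Section \ref{lower}.

\section{The upper bounds}\label{upper}

By the inner regularity of Lebesgue measure, it suffices to consider compact admissible sets $A \subset B(0,R)$. The distance set of $A$ is then compact, so the closed $\epsilon$-neighbourhood of $A$ is admissible for all small $\epsilon > 0$. Fix a smooth function $f \colon \R^{d} \to [0,1]$, which is supported in this neighbourhood and equals $1$ on $A$. By compactness again,
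\begin{equation}\label{margin} \inf \{ \big| |x - y| - n \big| : x,y \in \spt f, \: n = 1,2,\ldots \} > 0. \end{equation}
With the normalisation $\hat{f}(\xi) = \int e^{-2\pi i x \cdot \xi}f(x) \, dx$, define
\begin{displaymath} S(t) := \int_{\R^{d}} \frac{\sin(2\pi t|\xi|)}{2\pi|\xi|}|\hat{f}(\xi)|^{2} \, d\xi, \quad \text{so that} \quad S'(t) = \int_{\R^{d}} \cos(2\pi t|\xi|)|\hat{f}(\xi)|^{2} \, d\xi. \end{displaymath}
By Plancherel, $S'(0) = \|f\|_{2}^{2}$, and $S(t) = \int u(x,t)f(x) \, dx$, where $u$ solves $u_{tt} = \Delta u$ with $u(\cdot,0) = 0$ and $u_{t}(\cdot,0) = f$. For $t > 0$, the formulae of Poisson and Kirchhoff (see \cite[Section 2.4]{E}) state that
\begin{equation}\label{wave} u(x,t) = \begin{cases} \displaystyle \frac{1}{2\pi}\int_{\{|y - x| < t\}} \frac{f(y) \, dy}{(t^{2} - |x - y|^{2})^{1/2}}, & \text{if } d = 2,\\[3ex] \displaystyle \frac{1}{4\pi t}\int_{\{|y - x| = t\}} f(y) \, d\mathcal{H}^{2}(y), & \text{if } d = 3. \end{cases} \end{equation}

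\subsection{The case $d = 2$}

\begin{proof}[Proof of Proposition \ref{energy}] Let $n \geq 1$ be an integer. By \eqref{margin}, the set of pairs $x,y \in \spt f$ with $|x - y| < t$ is the same for all $t$ close to $n$, and $t^{2} - |x - y|^{2}$ stays away from zero on it. So, one may differentiate under the integral sign:
\begin{equation}\label{negative} S'(n) = -\frac{1}{2\pi}\iint_{\{|x - y| < n\}} \frac{n f(x)f(y)}{(n^{2} - |x - y|^{2})^{3/2}} \, dx \, dy \leq 0. \end{equation}
For $0 < q < 1$, the Poisson kernel $1 + 2\sum_{n \geq 1} q^{n}\cos(2\pi n \theta)$ is positive. Setting $\theta = |\xi|$ and integrating against $|\hat{f}(\xi)|^{2}$ gives $S'(0) + 2\sum_{n \geq 1} q^{n}S'(n) \geq 0$. Let $q \nearrow 1$. By \eqref{negative} and monotone convergence,
\begin{displaymath} \iint f(x)f(y) \sum_{n > |x - y|} \frac{n}{(n^{2} - |x - y|^{2})^{3/2}} \, dx \, dy \leq \pi\|f\|_{2}^{2}. \end{displaymath}
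Write $r = |x - y|$, and keep only the term $n = \lfloor r \rfloor + 1$. Since $n^{2} - r^{2} \leq 2n$, this term is at least $2^{-3/2}(1 + r)^{-1/2}$. Now \eqref{energyBound} follows, because $2^{3/2}\pi < 9$, and $\|f\|_{2}^{2} \to |A|$ as $\epsilon \to 0$. By inner regularity, \eqref{energyBound} holds for all measurable admissible sets in $B(0,R)$.

If such a set satisfies \eqref{regular}, then for every $x \in A$,
\begin{displaymath} \int_{A} \frac{dy}{(1 + |x - y|)^{1/2}} = \frac{1}{2}\int_{0}^{\infty} \frac{|A \cap B(x,r)|}{(1 + r)^{3/2}} \, dr \gtrsim \frac{c|A|}{R^{1/2}} \cdot \log R. \end{displaymath}
Integrating over $A$ and comparing with \eqref{energyBound} proves the second claim. \end{proof}

The left hand side of \eqref{energyBound} is always at least $|A|^{2}(1 + 2R)^{-1/2}$, so
\begin{displaymath} M_{2}(R) \leq 9(1 + 2R)^{1/2}. \end{displaymath}
Together with \eqref{transfer}, this gives the upper bound in \eqref{two}.

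\subsection{The case $d = 3$} Let $R \geq 1$. This time, \eqref{margin} and \eqref{wave} show that $S$ vanishes in a neighbourhood of every positive integer. Since $S$ is odd,
\begin{equation}\label{huygens} S(n) = 0 \quad \text{for } n \in \Z, \qquad \text{and} \qquad S'(n) = 0 \quad \text{for } n \in \Z \setminus \{0\}. \end{equation}
The planar argument now only says that $\|f\|_{2}^{2} \geq 0$. The remedy is to use both parts of \eqref{huygens}. Consider the spherical averages
\begin{displaymath} \sigma(r) := \int_{S^{2}} |\hat{f}(r\omega)|^{2} \, d\mathcal{H}^{2}(\omega), \qquad r \in \R. \end{displaymath}
The function $\sigma$ is even, non-negative and Schwartz. In polar coordinates,
\begin{displaymath} S(t) = \frac{1}{4\pi i}\int_{\R} r\sigma(r)e^{2\pi i tr} \, dr \quad \text{and} \quad S'(t) = \frac{1}{2}\int_{\R} r^{2}\sigma(r)e^{2\pi i tr} \, dr. \end{displaymath}
So, the Poisson summation formula turns \eqref{huygens} into two identities, valid for every $\theta \in \R$:
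\begin{equation}\label{identities} \sum_{m \in \Z} (m + \theta)\sigma(m + \theta) = 0 \quad \text{and} \quad \sum_{m \in \Z} (m + \theta)^{2}\sigma(m + \theta) = 2\|f\|_{2}^{2}. \end{equation}
Take $0 < \theta \leq 1/2$, so that $m - \theta \geq 1/2$ for $m \geq 1$. Using first the left and then the right identity in \eqref{identities},
\begin{align*} \theta\sigma(\theta) \leq \sum_{m \geq 0} (m + \theta)\sigma(m + \theta) & = \sum_{m \geq 1} (m - \theta)\sigma(m - \theta)\\
& \leq 2\sum_{m \geq 1} (m - \theta)^{2}\sigma(m - \theta) \leq 4\|f\|_{2}^{2}. \end{align*}
Choose $\theta = 1/(6(R + \epsilon))$. Then $|2\pi\theta x \cdot \omega| \leq \pi/3$ for $x \in \spt f$ and $\omega \in S^{2}$. Hence $\Rea \hat{f}(\theta\omega) \geq \|f\|_{1}/2$, and $\sigma(\theta) \geq \pi\|f\|_{1}^{2}$. Since $\|f\|_{2}^{2} \leq \|f\|_{1}$, it follows that
\begin{displaymath} |A| \leq \|f\|_{1} \leq \frac{24}{\pi}(R + \epsilon). \end{displaymath}
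Letting $\epsilon \to 0$ gives $M_{3}(R) \leq 8R$, and the upper bound in \eqref{three} follows from \eqref{transfer}.

\section{The lower bounds}\label{lower}

It is enough to prove the lower bounds in Theorem \ref{discrete}. Indeed, for $R \geq 1$ and $\delta = 10^{-6}(1 + \log R)^{-2}$, one has $R^{\sqrt{\delta}} \sim 1$. Then \eqref{transfer}, \eqref{two} and \eqref{three} give
\begin{displaymath} M_{2}(R + 1) \gtrsim R^{1/2} \quad \text{and} \quad M_{3}(R + 1) \gtrsim \delta R \sim \frac{R}{(1 + \log R)^{2}}. \end{displaymath}

Fix $0 < \delta \leq 10^{-6}$ for the rest of the paper. The examples lie in long thin tubes, and their distances are controlled by the next lemma. For $y = 0$, it goes back to Graham and S\'ark\"ozy, see \cite[Lemma 3.1]{GM}.
\begin{lemma}\label{criterion} Let $n \geq 1$ be an integer, $x \in \R^{d - 1}$ and $|y| \leq 1/4$. If
\begin{displaymath} |x|^{2} \leq n \quad \text{and} \quad |x|^{2} + 2ny \geq 3\delta n, \end{displaymath}
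then $n + \delta \leq |(x,n + y)| \leq n + 3/4$. \end{lemma}

\begin{proof} The number $|(x,n + y)|^{2} = n^{2} + (|x|^{2} + 2ny) + y^{2}$ is at least $n^{2} + 3\delta n \geq (n + \delta)^{2}$, and at most $n^{2} + 3n/2 + 1/16 \leq (n + 3/4)^{2}$. \end{proof}

\subsection{The case $d = 2$} The points will have the form $(x,t + y)$, where $t$ is an integer and $y$ is small. As in \cite{S}, the set is built scale by scale from translated copies of the previous stage. Lemma \ref{criterion} offers two ways to keep a pair of copies from determining an integer distance. One can leave a gap between them in the variable $x$; if $y$ ranges over an interval of length $h$, a gap of relative size $\sim \sqrt{h}$ is enough. Alternatively, one can give larger values of $y$ to the copy with the larger values of $t$, and then no gap is needed. The plan is to use both devices together. Then $h$ doubles from one scale to the next, and the relative sizes of the gaps form a geometric series.

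Let $w \geq 1/2$ and $2\delta \leq h \leq 2^{-9}$. A \emph{$(w,h)$-block} is a finite set
\begin{displaymath} P \subset [0,w] \times (\Z \cap [0,15w^{2}]) \times [0,h - 2\delta] \end{displaymath}
such that any distinct $(x,t,y),(x',t',y') \in P$ with $n := t' - t \geq 0$ satisfy
\begin{align} & \delta \leq |(x' - x,y' - y)| \leq 3/4, && \text{if } n = 0, \label{block0}\\
& (x' - x)^{2} \leq n \quad \text{and} \quad (x' - x)^{2} + 2n(y' - y) \geq 3\delta n, && \text{if } n \geq 1. \label{block1} \end{align}
By Lemma \ref{criterion}, the map $(x,t,y) \mapsto (x,t + y)$ takes such a block injectively to a $\delta$-admissible subset of $B(0,20w^{2})$. Thus
\begin{equation}\label{blockCount} N_{2}(20w^{2},\delta) \geq \# P. \end{equation}

\begin{lemma}\label{step} Let $P$ be a $(w,h)$-block, and let $k \in \{1,2\}$ satisfy $kh \leq 2^{-9}$. Write $\gamma := 11\sqrt{h} < 1/2$. Then, there exists an $(8w/(1 - \gamma),kh)$-block of cardinality $8k \cdot \# P$. \end{lemma}

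\begin{proof} Set $s := w/(1 - \gamma)$ and $\tau := \lceil 32s^{2} \rceil$. Since $s \geq 1/2$, one has $32s^{2} \leq \tau \leq 36s^{2}$. Let $P'$ be the union of the copies
\begin{displaymath} P_{a,b} := P + (as,(a + 16b)\tau,bh), \qquad a \in \{0,\ldots,7\}, \: b \in \{0,\ldots,k - 1\}. \end{displaymath}
The coordinates of the points of $P'$ are non-negative, and bounded by
\begin{displaymath} 7s + w \leq 8s, \qquad 23\tau + 15w^{2} \leq 15(8s)^{2} \qquad \text{and} \qquad kh - 2\delta, \end{displaymath}
respectively. Conditions \eqref{block0} and \eqref{block1} are translation invariant, so they hold inside each copy.

It remains to consider $(x,t,y) \in P_{a,b}$ and $(x',t',y') \in P_{a',b'}$, where
\begin{displaymath} m := (a' + 16b') - (a + 16b) \geq 1. \end{displaymath}
The integer $n = t' - t$ differs from $m\tau$ by at most $15s^{2}$, so
\begin{equation}\label{timeGap} 16ms^{2} \leq n \leq 60ms^{2}. \end{equation}
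In particular, $n \geq 1$, and the copies are disjoint. One always has $|x' - x| \leq 8s$, and also $|x' - x| \leq 2ms$. The latter holds for $b = b'$, because then $|x' - x| \leq ms + w$, and for $b \neq b'$, because then $m \geq 9$. Multiplying the two bounds gives
\begin{displaymath} (x' - x)^{2} \leq 16ms^{2} \leq n, \end{displaymath}
which is the first inequality in \eqref{block1}.

For the second one, suppose first that $b \neq b'$. Then $b = 0$ and $b' = 1$, so $y' - y \geq 2\delta$, and the inequality follows. If $b = b'$, then
\begin{displaymath} x' - x \geq ms - w \geq m(s - w) = m\gamma s. \end{displaymath}
By \eqref{timeGap}, this gives $(x' - x)^{2} \geq 121hms^{2} \geq 2hn$. Since $y' - y \geq 2\delta - h$, one finds that $(x' - x)^{2} + 2n(y' - y) \geq 4\delta n$. So, $P'$ is an $(8s,kh)$-block. \end{proof}

\begin{proof}[Proof of the lower bound in \eqref{two}] Fix an integer $J \geq 0$, and put
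\begin{displaymath} L := \min\{J,\lfloor \log_{2}(2^{-10}/\delta) \rfloor\} \quad \text{and} \quad h_{0} := 2^{-9 - L}. \end{displaymath}
Then $h_{0} \geq 2\delta$, and $h_{0} < 4\delta$ in case $L < J$. Start from the $(1/2,h_{0})$-block
\begin{displaymath} P_{0} := (\delta\Z \cap [0,1/2]) \times \{0\} \times (\delta\Z \cap [0,h_{0} - 2\delta]), \end{displaymath}
which has at least $h_{0}/(6\delta^{2})$ points. Apply Lemma \ref{step} first $J - L$ times with $k = 1$, and then $L$ times with $k = 2$. The outcome is a $(w,2^{-9})$-block $P$ with
\begin{displaymath} \# P \geq 8^{J}2^{L} \cdot \frac{h_{0}}{6\delta^{2}} \gtrsim 8^{J}\delta^{-2}. \end{displaymath}
The numbers $\gamma$ appearing in the $J$ steps add up to at most
\begin{displaymath} 22\sqrt{\delta}(J - L) + 11\sum_{i = 1}^{L} 2^{-(9 + i)/2} \leq 22\sqrt{\delta}J + 2. \end{displaymath}
Since $(1 - \gamma)^{-1} \leq e^{2\gamma}$ for $0 \leq \gamma \leq 1/2$, it follows that
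\begin{displaymath} w \leq \tfrac{1}{2}e^{4}\Lambda^{J}, \qquad \text{where } \Lambda := 8e^{44\sqrt{\delta}} \in [8,9]. \end{displaymath}
If $R \geq 5e^{8}$, take the largest $J$ with $5e^{8}\Lambda^{2J} \leq R$. Then $20w^{2} \leq R$, $\Lambda^{J} \gtrsim R^{1/2}$ and $J \leq \log R$. By \eqref{blockCount},
\begin{displaymath} N_{2}(R,\delta) \gtrsim \delta^{-2}\Lambda^{J}e^{-44\sqrt{\delta}J} \gtrsim \delta^{-2}R^{1/2 - 44\sqrt{\delta}}. \end{displaymath}
If $1 \leq R < 5e^{8}$, take $J = 0$, and note that the planar image of $P_{0}$ lies in $B(0,1)$. \end{proof}

\subsection{Sharpness of the exponent for $d = 3$} Here $x \in \R^{2}$, and it will be enough to take $y = 0$ in Lemma \ref{criterion}. The task is then to make $x$ a roughly bi-H\"older function of $t$, with exponent $1/2$, as in the snowflake construction of \cite{GM}. I obtain this by opening small gaps in Hilbert's curve. The gaps come from reading digit expansions in a slightly too large base:

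\begin{lemma}\label{digits} Let $b \geq 2$ be an integer, $\beta \geq b$ and $\kappa := (\beta - b)/(\beta - 1)$. Define $G$ on the non-negative integers by
\begin{displaymath} G\Big(\sum_{l} a_{l}b^{l}\Big) := \sum_{l} a_{l}\beta^{l}, \qquad a_{l} \in \{0,\ldots,b - 1\}. \end{displaymath}
Let $u < u'$, and let $j$ be the highest position where the digits of $u$ and $u'$ differ. Then, for all integers $i \geq 0$,
\begin{itemize}
\item[(i)] $\kappa\beta^{j} \leq G(u') - G(u) \leq b\beta^{j}$,
\item[(ii)] $G(u') - G(u) \geq \beta^{i}$, if $u' - u \geq b^{i}$,
\item[(iii)] $G(u') - G(u) \leq 2\beta^{i} + \kappa\beta^{j}$, if $u' - u \leq b^{i}$.
\end{itemize}
\end{lemma}

\begin{proof} If $v$ is the highest position where the digits of $q$ and $q + 1$ differ, then
\begin{equation}\label{increment} G(q + 1) - G(q) = \beta^{v} - (b - 1)\frac{\beta^{v} - 1}{\beta - 1} = \kappa\beta^{v} + 1 - \kappa \geq 1. \end{equation}
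So, $G$ is increasing. One of the unit steps from $u$ to $u'$ has $v = j$, which gives the lower bound in (i). The upper bound follows from $(b - 1)\sum_{l \leq j} \beta^{l} \leq b\beta^{j}$. Next, note that
\begin{equation}\label{split} G(qb^{i} + r) = \beta^{i}G(q) + G(r) \quad \text{and} \quad 0 \leq G(r) \leq \beta^{i}, \qquad 0 \leq r < b^{i}. \end{equation}
By \eqref{increment}, this gives $G(u + b^{i}) - G(u) \geq \beta^{i}$, and (ii) follows. In (iii), the quotients $\lfloor u/b^{i} \rfloor$ and $\lfloor u'/b^{i} \rfloor$ are either equal, or consecutive with $v = j - i$. In both cases, \eqref{increment} and \eqref{split} give the claim. \end{proof}

\begin{proof}[Proof of the lower bound in \eqref{three}] Fix an integer $J \geq 0$. The $J^{th}$ stage of Hilbert's curve \cite{H} is a bijection
\begin{displaymath} H = (H_{1},H_{2}) \colon \{0,\ldots,4^{J} - 1\} \to \{0,\ldots,2^{J} - 1\}^{2} \end{displaymath}
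with two properties. First, $|H(t + 1) - H(t)| = 1$. Second, the integers in each interval $[q4^{j},(q + 1)4^{j}) \subset [0,4^{J})$, $q \in \Z$, are mapped onto the lattice points of a half-open dyadic square of side $2^{j}$.

Put $\gamma := 600\sqrt{\delta} \leq 1$ and $\rho := 2 + \gamma$. Let $G$ and $T$ be the functions from Lemma \ref{digits} with $(b,\beta) = (2,\rho)$ and $(b,\beta) = (4,\rho^{2})$, respectively. The constant $\kappa$ associated with $G$ is $\kappa = \gamma/(1 + \gamma) \in [\gamma/2,1]$, and the one associated with $T$ is $\kappa(4 + \gamma)/(3 + \gamma) \geq \kappa$. Define
\begin{displaymath} X(t) := (G(H_{1}(t)),G(H_{2}(t))) \in \R^{2}. \end{displaymath}

Fix $0 \leq t < t' < 4^{J}$, and write $\Delta X := |X(t') - X(t)|$ and $\Delta T := T(t') - T(t)$. Both numbers are at least $1$ by \eqref{increment}. Let $j$ be the highest position where the base $4$ digits of $t$ and $t'$ differ, and choose $i$ with $4^{i} \leq t' - t < 4^{i + 1}$. By Lemma \ref{digits}(i) and (ii),
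\begin{displaymath} \max\{\rho^{2i},\kappa\rho^{2j}\} \leq \Delta T \leq 4\rho^{2j}. \end{displaymath}
The points $H(t)$ and $H(t')$ lie in a common dyadic square of side $2^{j + 1}$, but in different ones of side $2^{j}$. So, their binary digits agree above position $j$ in both coordinates, and differ at position $j$ in at least one. Moreover, $t$ and $t'$ lie in equal or adjacent intervals of the form $[q4^{i + 1},(q + 1)4^{i + 1})$, so each coordinate of $H(t') - H(t)$ has modulus less than $2^{i + 2}$. By Lemma \ref{digits}(i) and (iii),
\begin{displaymath} \kappa\rho^{j} \leq \Delta X \leq \sqrt{2}(2\rho^{i + 2} + \kappa\rho^{j}). \end{displaymath}
Since $\rho \leq 3$, the last two displays imply
\begin{equation}\label{holder} \frac{\gamma}{4}\sqrt{\Delta T} \leq \Delta X \leq 27\sqrt{\Delta T}. \end{equation}

Now, consider the set
\begin{displaymath} P := \{(X(t) + z,\lfloor 1700 \, T(t) \rfloor) : 0 \leq t < 4^{J}, \: z \in (\delta\Z \cap [0,1/3])^{2}\} \subset \R^{3}. \end{displaymath}
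Two points with the same $t$ and different $z$ have their distance in $[\delta,1/2]$. Two points with parameters $t < t'$ differ by a vector $(x,n) \in \R^{2} \times \Z$, where
\begin{displaymath} \tfrac{1}{2}\Delta X \leq |x| \leq \tfrac{3}{2}\Delta X \quad \text{and} \quad 1699 \, \Delta T \leq n \leq 1701 \, \Delta T. \end{displaymath}
By \eqref{holder},
\begin{displaymath} |x|^{2} \leq 1641 \, \Delta T \leq n \quad \text{and} \quad |x|^{2} \geq \frac{\gamma^{2}}{64}\Delta T = 5625 \, \delta \, \Delta T \geq 3\delta n. \end{displaymath}
So, Lemma \ref{criterion} shows that $P$ is $\delta$-admissible. It has $\gtrsim \delta^{-2}4^{J}$ points, and it lies in $B(0,C\rho^{2J})$ for an absolute constant $C \geq 1$. For $R \geq C$, take the largest $J$ with $C\rho^{2J} \leq R$. Then $J \leq \log R$, and
\begin{displaymath} N_{3}(R,\delta) \gtrsim \delta^{-2}4^{J} \geq \delta^{-2}\rho^{2J}e^{-\gamma J} \gtrsim \delta^{-2}R^{1 - 600\sqrt{\delta}}. \end{displaymath}
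For $1 \leq R < C$, take $J = 0$, in which case $P \subset B(0,1)$. This finishes the proofs of Theorems \ref{discrete} and \ref{main}. \end{proof}

\end{document}
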